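\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand\vp{\ensuremath{\mathsf{VP}}}
\newcommand\vnp{\ensuremath{\mathsf{VNP}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Log-concavity and exact lower bounds\\ for monotone formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Let $f=\sum_{i=0}^d a_iX^i$ satisfy $a_i^2>\tau a_{i-1}a_{i+1}$ for
$0<i<d$, and suppose that $f$ is a sum of $k$ products of $m$
polynomials, each with nonnegative coefficients and at most $t$
monomials. Garc\'{\i}a-Marco, Koiran and Tavenas proved that
$d=O(km^{2/3}t^{2m/3}\log^{2/3}(kt))$ for fixed $\tau>1$, and that
$d\leq kmt$ for $\tau=d^{2d}$. We prove that $d\leq k(m(t-1)+1)$
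already for $\tau=4$. This bound is attained for all $k$, $m$ and $t$.
For arbitrary $\tau>1$ it holds up to a factor
$1+\sqrt{2\pi/\ln\tau}$. Both results extend to monotone formulas of any
depth.

The linear bound fails if negative coefficients are allowed: for every
$\tau$ we give examples with $m=2$ and $d>(kmt)^{1.005}$. Consequently,
the exponent in Koiran's real $\tau$-conjecture must be larger than~$1$.
\end{abstract}

\section{Introduction}\label{introduction}

Let $f=\sum_{i=0}^d a_iX^i$ be a polynomial of degree $d\geq1$ with
coefficients in $\R^+=[0,\infty)$. The location of the roots of $f$ is
closely tied to the log-concavity of its coefficients. If every root is
real, Newton's inequalities (see~\cite{HLP}) give
\begin{equation}\label{newton}
a_i^2\geq\Big(1+\frac1i\Big)\Big(1+\frac1{d-i}\Big)a_{i-1}a_{i+1}
\quad\text{for } 0<i<d.
\end{equation}
For $\tau>1$, call $f$ \emph{$\tau$-log-concave} if
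$$a_i^2>\tau\,a_{i-1}a_{i+1}\quad\text{for } 0<i<d.$$
The case $\tau=4$ is known as the \emph{Kurtz condition}. By a theorem of
Hutchinson~\cite{Hutchinson}, rediscovered by Kurtz~\cite{Kurtz}, it
forces $f$ to have $d$ distinct real roots.

We write $|f|$ for the number of monomials of $f$. If $f$ is
$\tau$-log-concave then $a_1,\ldots,a_d$ are positive, so $|f|$ is $d$ or
$d+1$. Garc\'{\i}a-Marco, Koiran and Tavenas~\cite{GKT} asked how large
the degree of such a polynomial can be when
\begin{equation}\label{sumprod}
f=\sum_{i=1}^k\prod_{j=1}^m f_{i,j}
\qquad\text{with } |f_{i,j}|\leq t \text{ for all } i,j.
\end{equation}
Counting monomials gives $d\leq kt^m$. For $f_{i,j}\in\R^+[X]$ and
$m\geq2$, their main theorem states that the Kurtz condition implies
$$d=O\big(k\,m^{2/3}\,t^{2m/3}\log^{2/3}(kt)\big).$$
Their second theorem gives $d\leq kmt$ under the much stronger hypothesis
$\tau=d^{2d}$. To our knowledge neither bound has been improved since.
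Our main result removes the exponential dependence on $m$ from the first
theorem, replaces $d^{2d}$ by $4$ in the second, and is exact.

\begin{theorem}\label{main}
Let $k,m,t\geq1$, and let $f\in\R^+[X]$ of degree $d$ satisfy the Kurtz
condition. Then $f$ has an expression~$(\ref{sumprod})$ with all
$f_{i,j}\in\R^+[X]$ if and only if $|f|\leq k(m(t-1)+1)$. In particular,
such an expression implies
$$d\leq k\big(m(t-1)+1\big)\leq kmt,$$
and the first inequality is attained for every choice of $k$, $m$ and $t$.
\end{theorem}

The proof is in Section~\ref{kurtzsection}. In Section~\ref{weaksection}
a different argument shows that the bound remains linear for every
$\tau>1$.

\begin{theorem}\label{weak}
Let $\tau>1$, and let $f\in\R^+[X]$ be $\tau$-log-concave of degree $d$.
If $f$ has an expression~$(\ref{sumprod})$ with all $f_{i,j}\in\R^+[X]$,
then
$$d\leq\Big(1+\sqrt{2\pi/\ln\tau}\Big)\,k\big(m(t-1)+1\big).$$
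\end{theorem}

We will see that the exponent $1/2$ of $1/\ln\tau$ cannot be lowered.
Both theorems are special cases of lower bounds on the number of
additions in monotone formulas of arbitrary depth
(Theorems~\ref{formula} and~\ref{formulaweak}).

The motivation of~\cite{GKT} comes from complexity theory. It is shown
there that a bound on $d$ polynomial in $k$, $t$ and $2^m$, valid for
factors $f_{i,j}$ with coefficients of both signs, would imply
$\vp\neq\vnp$. We do not prove such a bound. We show in
Section~\ref{negativesection} that it cannot be linear, however large
$\tau$ is.

\begin{theorem}\label{signed}
Let $n\geq1$, $N=2^n$, $d=N^2-1$ and $0<q<1$. The polynomial
$f=\sum_{i=0}^{d}q^{i^2}X^i$, which is $\tau$-log-concave for
$1<\tau<q^{-2}$, has an expression~$(\ref{sumprod})$ with
$f_{i,j}\in\R[X]$ and
$$m=2,\qquad t=N,\qquad k\leq5N^{1-1/89}.$$
In particular, $d>(kmt)^{1.005}$ for all $n$ larger than an absolute
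constant.
\end{theorem}

Consequences for monotone formulas in several variables and for the real
$\tau$-conjecture are given in Section~\ref{complexity}.

\section{The Kurtz condition}\label{kurtzsection}

A \emph{monotone formula} is a binary tree whose internal nodes are
labeled $+$ or $\times$, and whose leaves are labeled by monomials $cX^e$
with $c>0$ and $e\in\N$. Each node computes a nonzero element of
$\R^+[X]$. For a formula $\Phi$, let $\sigma(\Phi)$ be one plus its number
of additions. Thus $\sigma=1$ at a leaf, and
\begin{equation}\label{sigmarules}
\sigma(\Phi_1+\Phi_2)=\sigma(\Phi_1)+\sigma(\Phi_2),\qquad
\sigma(\Phi_1\times\Phi_2)=\sigma(\Phi_1)+\sigma(\Phi_2)-1.
\end{equation}
For nonzero $g\in\R^+[X]$, let $\sigma(g)$ be the least value of
$\sigma(\Phi)$ over the monotone formulas computing $g$. Clearly
$\sigma(g)\leq|g|$. After discarding the products that vanish, an
expression~(\ref{sumprod}) with nonnegative factors therefore gives
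\begin{equation}\label{sigmasps}
\sigma(f)\leq k\big(m(t-1)+1\big).
\end{equation}

To a nonzero $g=\sum_l b_lX^l\in\R^+[X]$ and a real number $x>0$ we attach
the probability distribution $P(g,x)$ on $\Z$ defined by
$$P(g,x)_l=\frac{b_lx^l}{g(x)},$$
where $b_l=0$ for $l<0$. Then $P(g+h,x)$ is a convex combination of
$P(g,x)$ and $P(h,x)$, and $P(gh,x)$ is the convolution $P(g,x)*P(h,x)$.
Log-concavity enters our upper bounds on $d$ only through the next lemma.
Set
$$\vartheta(\tau)=\sum_{s\in\Z}\tau^{-s^2/2}.$$

\begin{lemma}\label{peaks}
Let $f=\sum_{i=0}^d a_iX^i\in\R^+[X]$ be $\tau$-log-concave, and let
$e\in\{0,1\}$ be its lowest exponent. There are positive numbers
$x_e,\ldots,x_d$ such that $x_{l+1}\geq\tau x_l$ for $e\leq l<d$, and
$P(f,x_l)_l\geq1/\vartheta(\tau)$ for $e\leq l\leq d$.
\end{lemma}

\begin{proof}
The case $d=e$ is trivial. Otherwise put $r_l=a_{l-1}/a_l$ for
$e<l\leq d$, and $r_e=r_{e+1}/\tau$. Then $r_{l+1}\geq\tau r_l$ for
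$e\leq l<d$. Take $x_l=\sqrt\tau\,r_l$. For $s\geq1$ we have
\begin{align*}
\frac{a_{l+s}x_l^{s}}{a_l}&=\prod_{j=1}^s\frac{x_l}{r_{l+j}}
\leq\prod_{j=1}^s\tau^{1/2-j}=\tau^{-s^2/2}&&\text{if } l+s\leq d,\\
\frac{a_{l-s}x_l^{-s}}{a_l}&=\prod_{j=0}^{s-1}\frac{r_{l-j}}{x_l}
\leq\prod_{j=0}^{s-1}\tau^{-1/2-j}=\tau^{-s^2/2}&&\text{if } l-s\geq e.
\end{align*}
Summing gives $f(x_l)\leq\vartheta(\tau)\,a_lx_l^l$. \qed
\end{proof}

Since $\sum_{s\geq2}2^{-s^2}<\sum_{j\geq4}2^{-j}=1/8$, we have
\begin{equation}\label{theta4}
\vartheta(4)<1+2\Big(\frac12+\frac18\Big)=\frac94.
\end{equation}
So under the Kurtz condition, each monomial of $f$ carries more than $4/9$
of the value of $f$ at some point. We would like to follow this monomial
down a formula. The property of carrying more than $4/9$ does not pass
from a product to its factors, so we enlarge it to one that does.

A \emph{weight} is a function $\omega:\Z\setminus\{0\}\to[1/2,\infty)$. It
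is \emph{balanced} if $\omega(s)\omega(-s)\geq1$ for all $s\neq0$. For a
finitely supported distribution $p$ on $\Z$ and $l\in\Z$, let
$$\Lambda^\omega_l(p)=p_l-\sum_{s\neq0}\omega(s)\,p_{l+s}.$$
Denote by $\omega_0$ the constant weight $4/5$. It is not balanced, and
$\Lambda_l^{\omega_0}(p)>0$ if and only if $p_l>4/9$.

\begin{definition}
An integer $l$ is \emph{dominant} for $p$ if $\Lambda^\omega_l(p)>0$ for
some weight $\omega$ that is either balanced or equal to $\omega_0$. It
is \emph{dominant for $g$ at $x$} if it is dominant for $P(g,x)$.
\end{definition}

\begin{lemma}\label{monotonicity}
If $l$ is dominant for $g$ at $x$, and $l'$ is dominant for $g$ at
$x'\geq4x$, then $l\leq l'$.
\end{lemma}

\begin{proof}
Write $g=\sum_j b_jX^j$ and suppose that $l>l'$. All weights are at least
$1/2$, so
$$b_lx^l>\tfrac12\,b_{l'}x^{l'}\qquad\text{and}\qquad
b_{l'}(x')^{l'}>\tfrac12\,b_l(x')^{l}.$$
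Hence $b_l$ and $b_{l'}$ are positive. Multiplying the two inequalities
gives $(x'/x)^{l-l'}<4$, which is impossible. \qed
\end{proof}

The following lemma is the key step.

\begin{lemma}\label{splitting}
Let $p$ and $q$ be finitely supported distributions on $\Z$. Every
dominant integer for $p*q$ is the sum of a dominant integer for $p$ and a
dominant integer for $q$.
\end{lemma}

\begin{proof}
Let $\Lambda^\omega_r(p*q)>0$, where $\omega$ is balanced or equal to
$\omega_0$, and write $\Lambda$ for $\Lambda^\omega$. We have
\begin{equation}\label{convolution}
\Lambda_r(p*q)=\sum_{j\in\Z}p_j\,\Lambda_{r-j}(q),
\end{equation}
so $\Lambda_v(q)>0$ for some $v$. By symmetry, $\Lambda_u(p)>0$ for some
$u$. Translating $p$, $q$ and $r$, we may assume that $u=v=0$. If $r=0$ we
are done, so assume that $r\neq0$.

\medskip\noindent
\emph{Case 1: $\omega$ is balanced.} For every $j\neq0$,
\begin{equation}\label{pair}
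\omega(j)\Lambda_j(q)+\Lambda_0(q)
\leq\omega(j)\big(q_j-\omega(-j)q_0\big)+\big(q_0-\omega(j)q_j\big)\leq0.
\end{equation}
In particular $\Lambda_j(q)<0$ for all $j\neq0$. We may thus drop all
terms of~(\ref{convolution}) other than $j=0$ and $j=r$. Since
$\Lambda_0(p)>0$ implies $p_0>\omega(r)p_r$, we obtain from~(\ref{pair})
that
$$\Lambda_r(p*q)\leq p_0\Lambda_r(q)+p_r\Lambda_0(q)
\leq p_r\big(\omega(r)\Lambda_r(q)+\Lambda_0(q)\big)\leq0.$$
This is a contradiction.

\medskip\noindent
\emph{Case 2: $\omega=\omega_0$.} Now $p_0$, $q_0$ and $(p*q)_r$ all
exceed $4/9$. Put $p_*=1-p_0-p_r$ and $q_*=1-q_0-q_r$. Let $\omega'$ be
the balanced weight with $\omega'(-r)=1/2$ and $\omega'(s)=2$ for all
other $s$. Then
$$\Lambda_r^{\omega'}(p)=p_r-\tfrac12p_0-2p_*
=\tfrac32\big(p_0+2p_r-\tfrac43\big).$$
If $p_0+2p_r>4/3$, then $r$ is dominant for $p$, and $r=r+0$ is the
required decomposition. The same argument applies if $q_0+2q_r>4/3$.

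Otherwise, both $(p_0,p_r,p_*)$ and $(q_0,q_r,q_*)$ lie in the set of
probability vectors $(y_0,y_1,y_2)$ with $y_0\geq4/9$ and
$y_0+2y_1\leq4/3$. This set is the quadrilateral with vertices
$$A=\tfrac19(9,0,0),\quad B=\tfrac19(6,3,0),\quad
C=\tfrac19(4,4,1),\quad D=\tfrac19(4,0,5).$$
If $j\notin\{0,r\}$ then $r-j\notin\{0,r\}$, and therefore
$$(p*q)_r\leq p_0q_r+p_rq_0+p_*q_*.$$
The right-hand side is bilinear in the two vectors, so it is largest at a
pair of vertices. Its values there, multiplied by $81$, are
$$\begin{array}{c|rrrr}
 &A&B&C&D\\\hline
A\ &\ \ 0&\ \ 27&\ \ 36&\ \ 0\\
B\ &\ \ 27&36&36&\ \ 12\\
C\ &36&36&33&21\\
D\ &0&12&21&25
\end{array}$$
Hence $(p*q)_r\leq36/81=4/9$, a contradiction. \qed
\end{proof}

\begin{proposition}\label{count}
Let $\Phi$ be a monotone formula computing $g$. Let $x_1,\ldots,x_n$ be
positive numbers with $x_{i+1}\geq4x_i$ for $i<n$, and let $l_i$ be
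dominant for $g$ at $x_i$. Then the sequence $l_1,\ldots,l_n$ takes at
most $\sigma(\Phi)$ distinct values.
\end{proposition}

\begin{proof}
We use induction on $\Phi$ and the rules~(\ref{sigmarules}). For a leaf
$cX^e$, the only dominant integer is $e$. Otherwise, let the two
subformulas $\Phi_1,\Phi_2$ of the root compute $g_1,g_2$, and put
$\sigma_j=\sigma(\Phi_j)$.

Suppose that $g=g_1+g_2$. Since $\Lambda^\omega_l$ is linear, each $l_i$
is dominant for $g_1$ or for $g_2$ at $x_i$. Split the indices
accordingly into two subsequences. In each of them, consecutive points
still have ratio at least $4$. By induction there are at most
$\sigma_1+\sigma_2$ values in all.

Suppose that $g=g_1g_2$. By Lemma~\ref{splitting}, $l_i=u_i+v_i$ with
$u_i$ dominant for $g_1$ and $v_i$ dominant for $g_2$ at $x_i$. The
sequences $(u_i)$ and $(v_i)$ are nondecreasing by
Lemma~\ref{monotonicity}. By induction they take at most $\sigma_1$ and
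$\sigma_2$ values, so they change value at most $\sigma_1-1$ and
$\sigma_2-1$ times. Their sum changes value at most $\sigma_1+\sigma_2-2$
times, and thus takes at most $\sigma_1+\sigma_2-1$ values. \qed
\end{proof}

\begin{theorem}\label{formula}
If $f\in\R^+[X]$ satisfies the Kurtz condition, then $\sigma(f)=|f|$. In
other words, no monotone formula for $f$ has fewer additions than the sum
of its monomials.
\end{theorem}

\begin{proof}
Take the points $x_e,\ldots,x_d$ of Lemma~\ref{peaks} with $\tau=4$.
By~(\ref{theta4}) we have $P(f,x_l)_l>4/9$, so $l$ is dominant for $f$ at
$x_l$. Proposition~\ref{count} gives $\sigma(f)\geq d-e+1=|f|$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{main}]
The condition $|f|\leq k(m(t-1)+1)$ is necessary by Theorem~\ref{formula}
and~(\ref{sigmasps}). Conversely, assume that it holds, and cut $f$ into
at most $k$ blocks of at most $m(t-1)+1$ consecutive monomials. Each block
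has the form $X^jg$, where $g$ has positive coefficients, has degree at
most $m(t-1)$ and satisfies the Kurtz condition. By Hutchinson's theorem
the roots of $g$ are real, hence negative. Distribute the linear factors
of $g$ into $m$ groups of size at most $t-1$, and absorb $X^j$ and the
leading coefficient into one group. This writes the block as a product of
$m$ polynomials of $\R^+[X]$ with at most $t$ monomials each.

Finally, $d\leq|f|$. The polynomial $\sum_{i=1}^d3^{-i^2}X^i$ satisfies
the Kurtz condition and has $d$ monomials, so $d=k(m(t-1)+1)$ is
attained. \qed
\end{proof}

\begin{remark}
The case $f=gh+X^i$, where $g,h\in\R^+[X]$ have at most $t$ monomials, is
singled out in~\cite{GKT}. The bound obtained there under the Kurtz
condition is $d=O(t^{4/3}\log^{2/3}t)$. Theorem~\ref{formula} gives
$d\leq2t$.
\end{remark}

\subsection*{Comparison with Newton polygon arguments}

The proofs in~\cite{GKT} replace each coefficient of $f$ by the largest
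term contributing to it, and then count points in convex position,
following the work of Koiran, Portier, Tavenas and Thomass\'e on Newton
polygons~\cite{KPTT}. The error made by this replacement is responsible
for the logarithmic factor in their first theorem and for the hypothesis
$\tau=d^{2d}$ in their second.

Hrube\v{s} and Yehudayoff~\cite{HY} later proved lower bounds on monotone
formula size by counting the vertices of planar projections of Newton
polytopes. The induction in Proposition~\ref{count} follows the pattern of
these arguments: vertex counts are subadditive under unions and Minkowski
sums. The new ingredient is Lemma~\ref{splitting}, which lets us run the
induction on the true coefficients without losing anything at any gate.
For the weight $\omega\equiv1$, dominance is the classical condition of
Pellet that one term exceed the sum of all the others. That weight alone
does not suffice here, because $\vartheta(4)>2$.

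\section{A weaker log-concavity condition}\label{weaksection}

When $\tau$ is close to $1$, a single monomial may carry only a small part
of the value of $f$. We then add up these parts. For nonzero
$g\in\R^+[X]$, define
$$\Pi(g)=\sum_l\ \sup_{x>0}P(g,x)_l.$$
In information theory this is called the Shtarkov sum of the family
$(P(g,x))_{x>0}$~\cite{Shtarkov}. Its behavior under products is governed
by the following identity, which is elementary and may well be known. For
$u\in\R$, let $Z_{g,u}$ be a random variable with law $P(g,\mathrm e^u)$,
and put
$$\Delta_g(u)=\mathbb E\,\big|Z_{g,u}-\mathbb EZ_{g,u}\big|.$$

\begin{lemma}\label{identity}
For every nonzero $g\in\R^+[X]$,
$$\Pi(g)=1+\frac12\int_{-\infty}^{\infty}\Delta_g(u)\,du.$$
\end{lemma}

\begin{proof}
Put $p_l(u)=P(g,\mathrm e^u)_l$ and $\mu(u)=\sum_l l\,p_l(u)$.
Differentiating, we find that
$$p_l'(u)=\big(l-\mu(u)\big)p_l(u),\qquad
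\mu'(u)=\operatorname{Var}Z_{g,u}\geq0.$$
So $p_l$ is either monotone, or first nondecreasing and then
nonincreasing. In both cases
$$\int_{-\infty}^\infty|l-\mu(u)|\,p_l(u)\,du
=\int_{-\infty}^\infty|p_l'(u)|\,du
=2\sup_u p_l(u)-p_l(-\infty)-p_l(+\infty).$$
Sum over the finitely many exponents $l$ of $g$. As
$\sum_lp_l(-\infty)=\sum_lp_l(+\infty)=1$, we obtain
$\int\Delta_g=2\Pi(g)-2$. \qed
\end{proof}

\begin{proposition}\label{measure}
For all nonzero $g,h\in\R^+[X]$,
$$\Pi(g+h)\leq\Pi(g)+\Pi(h)\qquad\text{and}\qquad
\Pi(g)\leq\Pi(gh)\leq\Pi(g)+\Pi(h)-1.$$
Consequently $\Pi(g)\leq\sigma(g)$.
\end{proposition}

\begin{proof}
The first inequality follows from $P(g+h,x)_l\leq P(g,x)_l+P(h,x)_l$. For
the product, fix $u$ and let $Y,Y'$ be independent copies of $Z_{g,u}$ and
$Z_{h,u}$, each shifted to have mean zero. Then
$\Delta_{gh}(u)=\mathbb E|Y+Y'|$. Jensen's inequality, applied
conditionally on $Y$, and the triangle inequality give
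$$\Delta_g(u)\leq\Delta_{gh}(u)\leq\Delta_g(u)+\Delta_h(u).$$
Now integrate and apply Lemma~\ref{identity}. Finally, $\Pi=1$ on
monomials, so comparison with~(\ref{sigmarules}) shows by induction that
$\Pi(g)\leq\sigma(\Phi)$ for every monotone formula $\Phi$ computing
$g$. \qed
\end{proof}

The resulting lower bound applies to $f$ and also to its monotone
multiples.

\begin{theorem}\label{formulaweak}
Let $\tau>1$ and let $f\in\R^+[X]$ be $\tau$-log-concave. For every
nonzero $h\in\R^+[X]$,
$$|f|\leq\vartheta(\tau)\,\sigma(fh)
\leq\Big(1+\sqrt{2\pi/\ln\tau}\Big)\,\sigma(fh).$$
\end{theorem}

\begin{proof}
Lemma~\ref{peaks} and Proposition~\ref{measure} give
$|f|/\vartheta(\tau)\leq\Pi(f)\leq\Pi(fh)\leq\sigma(fh)$. Moreover,
$\vartheta(\tau)\leq1+2\int_0^\infty\tau^{-s^2/2}\,ds
=1+\sqrt{2\pi/\ln\tau}$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{weak}]
Take $h=1$ in Theorem~\ref{formulaweak}, and use $d\leq|f|$
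and~(\ref{sigmasps}). \qed
\end{proof}

\begin{remark}\label{tight}
The dependence on $\tau$ is optimal up to a logarithmic factor. For
$w=2^n$, consider
$$f=\prod_{j=0}^{n-1}\big(1+X^{2^j}\big)^2=(1+X+\cdots+X^{w-1})^2.$$
Its coefficients are $1,2,\ldots,w,\ldots,2,1$, so it is
$\tau$-log-concave for $\tau=1+w^{-2}$. It has the form~(\ref{sumprod})
with $k=1$, $m=2n$ and $t=2$. Writing $\eta=\ln\tau$, we get
$$\frac{d}{k(m(t-1)+1)}=\frac{2w-2}{2n+1}
=\Omega\Big(\frac{\eta^{-1/2}}{\log(1/\eta)}\Big)
\qquad\text{as } n\to\infty.$$
\end{remark}

Since $\tau$ may depend on $d$, Newton's inequalities are already enough
for a polynomial bound.

\begin{corollary}\label{realrooted}
Suppose that $f\in\R^+[X]$ has degree $d$, has only real roots, and
satisfies $f(0)\neq0$. Then $\sigma(f)=\Omega(\sqrt d)$. In particular,
an expression~$(\ref{sumprod})$ with all $f_{i,j}\in\R^+[X]$ implies
$d=O((kmt)^2)$.
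\end{corollary}

\begin{proof}
The roots of $f$ are negative, so its coefficients are positive. Since
$1/i+1/(d-i)\geq4/d$, inequality~(\ref{newton}) shows that $f$ is
$(1+4/d)$-log-concave. As $\ln(1+4/d)\geq4/(d+4)$,
Theorem~\ref{formulaweak} gives
$d+1\leq\big(1+\sqrt{\pi(d+4)/2}\big)\,\sigma(f)$. \qed
\end{proof}

\section{Negative coefficients}\label{negativesection}

Theorem~\ref{signed} rests on writing a Hankel matrix as a matrix of low
rank plus a sparse matrix. Dvir and Liu~\cite{DL} proved that complex
Hankel matrices of size $N$ admit such decompositions, with $N^\epsilon$
nonzero entries in each row of the sparse part and rank
$N/\exp(\epsilon^{c_1}(\log N)^{c_2})$, for some constants $c_1,c_2>0$. We
need to save a power of $N$ in the rank, and can afford a much denser
sparse part. The lemma below gives this trade-off. Its proof combines the
identity behind Karatsuba's multiplication algorithm with the
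degree-splitting argument of Croot, Lev and Pach~\cite{CLP}. Polynomial
methods of this kind were applied to matrix rigidity by Alman and
Williams~\cite{AW} and by Dvir and Edelman~\cite{DE}.

We will use Hoeffding's inequality~\cite{Hoeffding}: a binomial variable
with $n$ trials exceeds its mean by at least $\epsilon n$ with probability
at most $\exp(-2\epsilon^2n)$, and the same holds for the lower tail.

\begin{lemma}\label{hankel}
Let $N=2^n$ and $\rho=\exp(-n/128)$. Every real matrix of the form
$M=(h_{\alpha+\beta})_{0\leq\alpha,\beta<N}$ can be written as $L+S$,
where $L$ and $S$ are real, $L$ has rank at most $2\rho N$, and $S$ has at
most $2\rho N^2$ nonzero entries.
\end{lemma}

\begin{proof}
Identify $\alpha$ and $\beta$ with their vectors of binary digits
$y,z\in\{0,1\}^n$. The entry $M(y,z)$ depends only on the vector
$y+z\in\{0,1,2\}^n$. The real functions of $y_j+z_j$ are spanned by $1$,
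$y_jz_j$ and $(1-y_j)(1-z_j)$. Taking tensor products, we find real
numbers $\gamma_{U,V}$ such that
$$M(y,z)=\sum_{U,V}\gamma_{U,V}
\prod_{j\in U}y_jz_j\prod_{j\in V}(1-y_j)(1-z_j),$$
where $(U,V)$ runs over the pairs of disjoint sets of digit positions.

Let $S_1$ be the sum of the terms with $|U|+|V|\geq9n/16$. It vanishes at
$(y,z)$ unless $y$ and $z$ agree in at least $9n/16$ positions. By
Hoeffding's inequality with mean $n/2$ and $\epsilon=1/16$, the matrix
$S_1$ has at most $\rho N^2$ nonzero entries.

Expand $M-S_1$ as a linear combination of monomials
$y^Iz^J=\prod_{j\in I}y_j\prod_{j\in J}z_j$. Every monomial that occurs
has $|I\cup J|<9n/16$. Let $L$ be the part with $|I|\leq7n/16$ or
$|J|\leq7n/16$. By Hoeffding's inequality, at most $\rho N$ sets of
positions have size at most $7n/16$. Group the terms of $L$ according to
$I$ when $|I|\leq7n/16$, and according to $J$ otherwise. Each group is a
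function of $y$ times a function of $z$, so $L$ has rank at most
$2\rho N$.

Every monomial of the remainder $S_2=M-S_1-L$ satisfies
$$|I\cap J|=|I|+|J|-|I\cup J|
>\frac{7n}{16}+\frac{7n}{16}-\frac{9n}{16}=\frac{5n}{16}.$$
Hence $S_2$ vanishes at $(y,z)$ unless $y_j=z_j=1$ in more than $5n/16$
positions. By Hoeffding's inequality with mean $n/4$ and $\epsilon=1/16$,
the matrix $S_2$ has at most $\rho N^2$ nonzero entries. Take
$S=S_1+S_2$. \qed
\end{proof}

To apply the lemma we use the fact, also exploited in~\cite{DL}, that a
Vandermonde matrix with nodes in geometric progression is a rescaled
Hankel matrix.

\begin{proof}[of Theorem~\ref{signed}]
The coefficients $a_i=q^{i^2}$ satisfy $a_i^2=q^{-2}a_{i-1}a_{i+1}$, which
gives the claimed log-concavity. Write $i=N\alpha+\beta$ with
$0\leq\alpha,\beta<N$. Then
$$i^2=N(\alpha+\beta)^2+(N^2-N)\alpha^2+(1-N)\beta^2,$$
and so
$$f=\sum_{0\leq\alpha,\beta<N}M_{\alpha,\beta}\cdot
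q^{(N^2-N)\alpha^2}X^{N\alpha}\cdot q^{(1-N)\beta^2}X^{\beta},
\qquad M_{\alpha,\beta}=q^{N(\alpha+\beta)^2}.$$
Substitute $M=L+S$ from Lemma~\ref{hankel}. The matrix $L$ is a sum of at
most $2\rho N$ real matrices of rank one. Each of them contributes a
product of two polynomials with at most $N$ monomials. The matrix $S$
contributes at most $2\rho N^2$ monomials. We split these among
$\lceil2\rho N\rceil$ polynomials with at most $N$ monomials each, and
regard each of these polynomials as a product with the constant~$1$.

We have $\rho N\geq1$, and $\rho\leq N^{-1/89}$ because $128\ln2<89$.
Therefore
$$k\leq4\rho N+1\leq5N^{1-1/89}\qquad\text{and}\qquad
kmt\leq10\,(d+1)^{177/178}.$$
The last assertion follows from $178/177>1.005$. \qed
\end{proof}

Taking $q^{-2}>d^{2d}$, we see that the bound $d\leq kmt$
of~\cite[Theorem~2]{GKT} is false without its nonnegativity hypothesis,
even up to a constant factor.

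\section{Applications to Complexity Theory}\label{complexity}

Recall that a family of polynomials is in $\vp$ if its number of
variables, its degree and its arithmetic circuit size are polynomially
bounded. It is in $\vnp$ if it is obtained from a family in $\vp$ by
summing some of the variables over $\{0,1\}$~\cite{Val79}. We work over
$\R$. In a monotone formula in several variables, the leaves are variables
or positive constants.

Every nonzero multilinear polynomial in $n$ variables with nonnegative
coefficients has a monotone formula with at most $2^n-1$ additions.
Theorem~\ref{formula} provides an explicit family that needs all of them.
For $y\in\{0,1\}^n$, let $\nu(y)=\sum_{j=0}^{n-1}2^jy_j$, and define
$$F_n=\sum_{y\in\{0,1\}^n}3^{-\nu(y)^2}X_0^{y_0}\cdots X_{n-1}^{y_{n-1}}.$$

\begin{corollary}\label{multilinear}
The family $(F_n)$ is in $\vnp$, and every monotone formula computing
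$F_n$ has at least $2^n-1$ additions.
\end{corollary}

\begin{proof}
Membership in $\vnp$ follows from the identity
$$F_n=\sum_{y\in\{0,1\}^n}\ \prod_{0\leq j,j'<n}
\Big(1+\big(3^{-2^{j+j'}}-1\big)y_jy_{j'}\Big)
\prod_{0\leq j<n}(1-y_j+y_jX_j).$$
The substitution $X_j=X^{2^j}$ turns a monotone formula for $F_n$ into one
for $\sum_{i<2^n}3^{-i^2}X^i$, with the same number of additions. This
polynomial satisfies the Kurtz condition, so Theorem~\ref{formula}
applies. \qed
\end{proof}

Exponential monotone lower bounds are classical~\cite{JS}, and bounds that
depend on the values of the coefficients are also known~\cite{Yeh}. The
point of Corollary~\ref{multilinear} is that it is exact. It cannot be
read off from the Newton polytope of $F_n$, since $\prod_j(1+X_j)$ has the
same monomials and needs only $n$ additions.

Koiran's real $\tau$-conjecture~\cite{Koi} asserts that, for some absolute
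constant $c$, a nonzero real polynomial of the form~(\ref{sumprod}) has
$O((kmt)^c)$ distinct real roots. Theorem~\ref{signed} restricts the
possible values of $c$. We are not aware of an earlier example that rules
out $c=1$.

\begin{corollary}
The real $\tau$-conjecture is false for every exponent $c<178/177$, even
when restricted to $m=2$.
\end{corollary}

\begin{proof}
Take $q=1/3$ in Theorem~\ref{signed}. Then $f$ satisfies the Kurtz
condition and so has $d$ distinct real roots, while
$kmt\leq10\,(d+1)^{177/178}$. \qed
\end{proof}

\section{Discussion}

For nonnegative factors and the Kurtz condition, Theorem~\ref{main}
answers the question of~\cite{GKT} completely. Two smaller questions
remain for other values of $\tau$. One is to close the logarithmic gap
between Theorem~\ref{weak} and Remark~\ref{tight}. The other is to find
the threshold above which $\tau$-log-concavity forces $\sigma(f)=|f|$. It
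lies between $1.3$ and $4$: the polynomial $(1+X)^4(1+X^2)$ has
coefficients $1,4,7,8,7,4,1$, is $1.3$-log-concave, and has
$\sigma\leq6$.

The main open problem concerns factors with coefficients of both signs.
Our upper bounds use nonnegativity in an essential way, and
Theorem~\ref{signed} shows that they do not survive without it. Whether
the Kurtz condition then implies a bound on $d$ polynomial in $k$, $m$ and
$t$, as the real $\tau$-conjecture predicts, is left open. Proofs of
$\vp\neq\vnp$ were announced in November 2026 (see the account
in~\cite{Raz}). Nothing in this paper depends on them, and we do not know
how to derive such a degree bound from them.

\begin{thebibliography}{99}

\bibitem{AW}
J.~Alman and R.~Williams.
\newblock Probabilistic rank and matrix rigidity.
\newblock In {\em Proc. 49th ACM Symposium on Theory of Computing}, 2017.

\bibitem{CLP}
E.~Croot, V.~F. Lev, and P.~P. Pach.
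\newblock Progression-free sets in $\Z_4^n$ are exponentially small.
\newblock {\em Ann. of Math.}, 185(1):331--337, 2017.

\bibitem{DE}
Z.~Dvir and B.~L. Edelman.
\newblock Matrix rigidity and the Croot--Lev--Pach lemma.
\newblock {\em Theory of Computing}, 15, 2019.

\bibitem{DL}
Z.~Dvir and A.~Liu.
\newblock Fourier and circulant matrices are not rigid.
\newblock {\em Theory of Computing}, 16, 2020. arXiv:1902.07334.

\bibitem{GKT}
I.~Garc\'{\i}a-Marco, P.~Koiran, and S.~Tavenas.
\newblock Log-concavity and lower bounds for arithmetic circuits.
\newblock arXiv:1503.07705, 2015.

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
\newblock {\em Inequalities}.
\newblock Cambridge University Press, second edition, 1952.

\bibitem{Hoeffding}
W.~Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em J. Amer. Statist. Assoc.}, 58:13--30, 1963.

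\bibitem{HY}
P.~Hrube\v{s} and A.~Yehudayoff.
\newblock Shadows of Newton polytopes.
\newblock {\em Israel J. Math.}, 256(1):311--343, 2023.

\bibitem{Hutchinson}
J.~I. Hutchinson.
\newblock On a remarkable class of entire functions.
\newblock {\em Trans. Amer. Math. Soc.}, 25(3):325--332, 1923.

\bibitem{JS}
M.~Jerrum and M.~Snir.
\newblock Some exact complexity results for straight-line computations
over semirings.
\newblock {\em J. ACM}, 29(3):874--897, 1982.

\bibitem{Koi}
P.~Koiran.
\newblock Shallow circuits with high-powered inputs.
\newblock In {\em Proc. Second Symposium on Innovations in Computer
Science}, 2011. arXiv:1004.4960.

\bibitem{KPTT}
P.~Koiran, N.~Portier, S.~Tavenas, and S.~Thomass\'e.
\newblock A $\tau$-conjecture for Newton polygons.
\newblock {\em Found. Comput. Math.}, 15(1):185--197, 2015.

\bibitem{Kurtz}
D.~C. Kurtz.
\newblock A sufficient condition for all the roots of a polynomial to be
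real.
\newblock {\em Amer. Math. Monthly}, 99(3):259--263, 1992.

\bibitem{Raz}
R.~Raz.
\newblock Exponential lower bounds for non-commutative circuits.
\newblock arXiv:2612.06725, 2026.

\bibitem{Shtarkov}
Yu.~M. Shtarkov.
\newblock Universal sequential coding of single messages.
\newblock {\em Problems of Information Transmission}, 23(3):175--186, 1987.

\bibitem{Val79}
L.~G. Valiant.
\newblock Completeness classes in algebra.
\newblock In {\em Proc. 11th ACM Symposium on Theory of Computing}, pages
249--261, 1979.

\bibitem{Yeh}
A.~Yehudayoff.
\newblock Separating monotone VP and VNP.
\newblock In {\em Proc. 51st ACM Symposium on Theory of Computing}, 2019.

\end{thebibliography}

\end{document}
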